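\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\begin{document}

\title{De Sitter attractors and permanent oscillations in the two--field dark energy model with cubic contractions of the Riemann tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The paper studies the late time evolution of the quintom model in which two scalar fields with exponential potentials are exponentially coupled to a cubic curvature invariant. The previous analysis of this model did not identify any attractor. We obtain all the regular critical points and give necessary and sufficient conditions for their linear stability. There are four stable families, a de Sitter family and three new power law families. We then prove a global result for negative couplings and small exponents whose ratios lie in an explicit open region. Every slowly rolling solution leaving the matter era, however long that era lasts, avoids the big rip and converges to the de Sitter point or to a periodic orbit. When a certain combination of the constants in the action is small, all these solutions reach the de Sitter point. When it exceeds an explicit threshold, almost all of them become periodic and cross the phantom divide infinitely many times.
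\end{abstract}

\section{Introduction}
\label{intro}

The accelerated expansion of the Universe can be attributed to a cosmological constant, to additional fields, or to a modification of gravity \cite{Copeland}. These possibilities lead to very different futures. In particular, a phantom component can make the expansion rate diverge in a finite time, an event known as the big rip \cite{Caldwell}. Quintom models combine a canonical field with a phantom one and allow the equation of state to cross the value $-1$ \cite{Feng,Cai}. For minimal coupling, their attractor is the phantom power law if the potentials are exponential \cite{Guo}, while a de Sitter attractor has recently been reported for an inverse power law phantom potential \cite{Than}. Oscillating quintom histories have been obtained by prescribing the equation of state \cite{FengOsc}, and as exact solutions for an interacting potential \cite{Xiong}.

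A coupling to the curvature can change the final state. Nojiri, Odintsov and Sasaki proposed that a Gauss--Bonnet coupling acts against the big rip \cite{NOS}, an idea later examined by phase space methods \cite{Papa}. The local stability of de Sitter solutions with such a coupling was studied in Refs.~\cite{TS,Pozdeeva}. At the next order in the curvature, Einsteinian cubic gravity \cite{Bueno} has a version with second order Friedmann equations \cite{Arciniega,Erices}. The dynamics of cubic theories without scalar fields has been investigated in Refs.~\cite{Quiros,Do}. Marciu coupled a single scalar field to the cubic invariant and plotted parameter regions where its de Sitter point is stable \cite{Marciu1}.

The two--field model was introduced by the same author in Ref.~\cite{Marciu2}. That work lists critical points associated to the matter and accelerated eras, and concludes that the model is viable at the background level. However, none of the listed points is shown to be stable, and the spectrum on the line of de Sitter points is computed for one choice of parameters. We are not aware of a later work which finds an attractor of this model, or which follows its solutions beyond the matter era.

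In the present paper we address both questions. Theorem~\ref{th:local} determines all the linearly stable critical points, with no restriction on the size of the exponents. Theorem~\ref{th:global}, the main result, is nonlinear and global. For an open set of parameters it connects the matter era to a de Sitter attractor. For another open set it shows that the typical final state is a periodic orbit, which a list of critical points cannot describe. The proof combines trapping estimates with Fenichel's theory of slow manifolds \cite{Fenichel,Jones}, whose use in scalar field cosmology is discussed in Ref.~\cite{Leon}.

The plan is as follows. Sec.~\ref{sec:1} recalls the action and the field equations. Sec.~\ref{sec:2} classifies the critical points, and Sec.~\ref{sec:3} treats the global dynamics. In Sec.~\ref{sec:4} we summarize the results and their limitations.

\section{The action and the field equations}
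\label{sec:1}

We consider the action of Ref.~\cite{Marciu2},
\begin{equation}
S=S_m+\int d^4x\sqrt{-g}\,\Big[\frac R2+\sum_{i=1}^2\Big(-\frac{\epsilon_i}{2}(\partial\phi_i)^2-V_i(\phi_i)+f_i(\phi_i)P\Big)\Big],
\end{equation}
where $\epsilon_1=1$, $\epsilon_2=-1$, and
\begin{equation}
V_i=V_{i0}e^{-\lambda_i\phi_i},\qquad f_i=f_{i0}e^{\alpha_i\phi_i},\qquad V_{i0}>0,\quad\lambda_i>0 .
\end{equation}
The constants $(\lambda_1,\lambda_2,\alpha_1,\alpha_2)$ are denoted there by $(\lambda_\phi,\lambda_\sigma,\alpha,\eta)$. On the flat Robertson--Walker background, with scale factor $a$ and $H=\dot a/a>0$, the cubic invariant is $P=6\beta H^4(2H^2+3\dot H)$ with $\beta$ constant \cite{Erices}. The matter has $p_m=(\gamma-1)\rho_m$ with $1\le\gamma<2$, which includes dust and radiation. We put $\kappa_i=\alpha_i/\lambda_i$ and exclude the degenerate values $\kappa_i=0$ and $\kappa_i=2$.

With $F=\beta(f_1+f_2)$, the field equations are \cite{Marciu2}
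\begin{align}
3H^2&=\rho_m+\sum_i\big(\tfrac12\epsilon_i\dot\phi_i^2+V_i\big)+6FH^6-18\dot FH^5,\\
-3H^2-2\dot H&=p_m+\sum_i\big(\tfrac12\epsilon_i\dot\phi_i^2-V_i\big)-6FH^4(H^2+2\dot H)\nonumber\\
&\quad+12\dot FH^3(H^2+2\dot H)+6\ddot FH^4,\\
\epsilon_i(\ddot\phi_i+3H\dot\phi_i)&=\lambda_iV_i+\alpha_if_iP.\label{KG}
\end{align}
We introduce the dimensionless quantities
\begin{equation}
q_i=\frac{\dot\phi_i}{H},\quad U_i=\frac{V_i}{3H^2},\quad z_i=2\beta f_iH^4,\quad s=\frac{\rho_m}{3H^2},\quad\theta=-\frac{\dot H}{H^2}.
\end{equation}
The total equation of state is $w_{tot}=-1+2\theta/3$. In the variables of Ref.~\cite{Marciu2} one has $q_i=\sqrt3x_i$ and $U_i=y_i^2$. If a prime denotes the derivative with respect to $N=\ln a$, then
\begin{equation}
\label{sys}
\begin{aligned}
q_i'&=-(3-\theta)q_i+3\epsilon_i\big[\lambda_iU_i+(2-3\theta)\alpha_iz_i\big],\\
U_i'&=(2\theta-\lambda_iq_i)U_i,\qquad z_i'=(\alpha_iq_i-4\theta)z_i .
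\end{aligned}
\end{equation}
Let $Q=\sum\epsilon_iq_i^2$, $U=\sum U_i$, $Z=\sum z_i$ and $W=\sum\alpha_iq_iz_i$. The Friedmann equations become
\begin{align}
s&=1-\tfrac16Q-U-Z+3W,\label{con}\\
\Delta\,\theta&=Q+3\gamma s-12W+3\sum_i\alpha_i^2q_i^2z_i+9\sum_i\epsilon_i\alpha_iz_i(\lambda_iU_i+2\alpha_iz_i),\label{acc}\\
\Delta&=2-6Z+12W+27\sum_i\epsilon_i\alpha_i^2z_i^2 .\label{Delta}
\end{align}
We work in the physical region $U_i\ge0$, $s\ge0$, and call a state regular if $\Delta\ne0$. The sign of $\Delta$ is constant along a regular solution. The origin $O$, which represents the matter era, has $\Delta=2$.

Two properties of the system will be needed. First, let us differentiate \eqref{con} using \eqref{sys}, with $\theta$ treated as a free variable. The quantity
\begin{equation}
\label{E}
E=s'-(2\theta-3\gamma)s
\end{equation}
is then equal to the right side of \eqref{acc} minus its left side. Hence \eqref{acc} is equivalent to $E=0$, and $\partial E/\partial\theta=-\Delta$. Second, $|z_i|U_i^{\kappa_i}$ is a constant multiple of $H^{4-2\kappa_i}$. Therefore
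\begin{equation}
\label{J}
J=|z_1|U_1^{\kappa_1}\big(|z_2|U_2^{\kappa_2}\big)^{-(2-\kappa_1)/(2-\kappa_2)}
\end{equation}
is a first integral, whose value is fixed by the constants in the action. A given theory with nonzero couplings thus has a five dimensional phase space.

\section{The critical points for the quintom scenario}
\label{sec:2}

We call a critical point linearly stable if all its eigenvalues have negative real parts. When all the $U_i$ and $z_i$ are nonzero, the eigenvalues are taken on the level set of $J$.

The fields interact only through $\theta$, and this allows the spectrum to be computed one field at a time. Let $\mathcal J$ be the Jacobian matrix at a regular critical point, and let $\mathcal J_i$ be the $3\times3$ Jacobian of the equations \eqref{sys} for the field $i$ at fixed $\theta$. A prescribed perturbation $\delta\theta\propto e^{\mu N}$ in \eqref{sys} produces, through \eqref{con}, a response $\delta s=(\chi_1+\chi_2)\delta\theta$, with one term for each field. From \eqref{E} we get $\delta E=(\mu+3\gamma-2\theta)\delta s-2s\,\delta\theta$. The matrix $\mathcal J$ differs from $\mathcal J_1\oplus\mathcal J_2$ by a matrix of rank one. By the matrix determinant lemma, the ratio of their characteristic polynomials is $-\delta E/(\Delta\,\delta\theta)$, so that
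\begin{equation}
\label{master}
\det(\mu-\mathcal J)=\frac{2s-(\mu+3\gamma-2\theta)(\chi_1+\chi_2)}{\Delta}\prod_i\det(\mu-\mathcal J_i).
\end{equation}
At every critical point \eqref{E} gives $s=0$ or $\theta=3\gamma/2$. We discuss in turn the cases $\theta=0$, $\theta=3$ and $\theta\ne0,3$.

\subsection{The de Sitter solutions}

For $\theta=0$ the critical points are given by
\begin{equation}
\label{dS}
q_i=0,\qquad U_i=-2\kappa_iz_i,\qquad U+Z=1 .
\end{equation}
This is the line $P_2$ of Ref.~\cite{Marciu2}, which contains $P_7$ and $P_{14}$. We put
\[
v_i=-\alpha_iz_i,\quad m_i=6v_i(\lambda_i+\alpha_i),\quad D=1-3Z=U-2Z,\quad T=\mu(\mu+3).
\]
The linearization of \eqref{sys} gives $\det(\mu-\mathcal J_i)=\mu(T+\epsilon_im_i)$, together with
\[
(T+\epsilon_im_i)\delta q_i=9\epsilon_iv_i(\mu+4)\delta\theta,\qquad
\mu\,\delta s=-2D\,\delta\theta+3(1-\mu)\sum_iv_i\delta q_i .
\]
Since $(\mu-1)(\mu+4)=T-4$, Eq.~\eqref{master} becomes
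\begin{equation}
\label{dSpoly}
\det(\mu-\mathcal J)=\mu(\mu+3\gamma)(T^2+c_1T+c_0),
\end{equation}
where $\Delta=2D+27(v_1^2-v_2^2)$ and
\begin{align}
\Delta c_1&=2D(m_1-m_2)-108(v_1^2-v_2^2)-27(v_1^2m_2+v_2^2m_1),\\
\Delta c_0&=108(v_1^2m_2+v_2^2m_1)-2Dm_1m_2 .
\end{align}
The restriction to a level set of $J$ removes the factor $\mu$. The last factor is $\mu^4+6\mu^3+(9+c_1)\mu^2+3c_1\mu+c_0$. By the Routh--Hurwitz criterion, its roots all have negative real parts exactly when
\begin{equation}
\label{RH}
c_1>0,\qquad 0<4c_0<c_1(c_1+18).
\end{equation}

The numerical example of Ref.~\cite{Marciu2} has $\lambda_1=\lambda_2=\alpha_2=-\alpha_1=z_1=1$. In this case our formula gives $97T^2-588T+2592=0$, in agreement with the eigenvalues $0.95\pm0.85i$ and $-3.95\pm0.85i$ reported there. We note that this example has $y_2^2=-4$ and lies outside the physical region.

\subsection{The stiff and power law solutions}

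If $\theta\neq0$, then $U_i$ and $z_i$ cannot both be nonzero, because $\kappa_i\ne2$. For $\theta=3$ the first equation in \eqref{sys} then forces $U_i=z_i=0$, and \eqref{con} gives $Q=6$. These stiff points are unstable, since \eqref{E} yields the eigenvalue $6-3\gamma>0$.

For $\theta\ne0,3$ we put
\[
b=3-\theta,\qquad k=\theta b,\qquad r=2-3\theta,\qquad T=\mu(\mu+b).
\]
By \eqref{sys}, each field belongs to one of three types, the last of which requires $r\ne0$:
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{ccccc}
\hline
type&$q_i$&$U_i$&$z_i$&$\det(\mu-\mathcal J_i)$\\
\hline
0&$0$&$0$&$0$&$(\mu+b)(\mu-2\theta)(\mu+4\theta)$\\
V&$2\theta/\lambda_i$&$2\epsilon_ik/(3\lambda_i^2)$&$0$&$(T+2k)\big[\mu-2\theta(\kappa_i-2)\big]$\\
C&$4\theta/\alpha_i$&$0$&$4\epsilon_ik/(3r\alpha_i^2)$&$(T-4k)\big[\mu-2\theta(1-2/\kappa_i)\big]$\\
\hline
\end{tabular}
\end{center}
We label a point by the types of $\phi_1$ and $\phi_2$, in this order. Let $A=\sum_{\rm V}\epsilon_i/\lambda_i^2$ and $B=\sum_{\rm C}4\epsilon_i/\alpha_i^2$, where each sum runs over the fields of the indicated type. The constraint \eqref{con} reads
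\begin{equation}
\label{spl}
s=1-2A\theta-B\theta\,\frac{2\theta^2-11\theta+1}{r}.
\end{equation}
Together with the alternative $s=0$ or $\theta=3\gamma/2$, this determines all the remaining critical points. The families which have $s=0$ and a field of type C do not appear in Ref.~\cite{Marciu2}.

A field of type 0 has $\chi_i=0$. For type V the linearized equations give
\[
\frac{\delta q_i}{\delta\theta}=\frac{q_i(\mu+2b)}{T+2k},\qquad
\frac{\delta U_i}{\delta\theta}=\frac{2U_i(\mu+b-\theta)}{T+2k},
\]
and the contribution to $\delta s$ is $-\epsilon_iq_i\delta q_i/3-\delta U_i$. For type C they give
\[
\frac{\delta q_i}{\delta\theta}=-\frac{q_i(7\mu/r+4b)}{T-4k},\qquad
\frac{\delta z_i}{\delta\theta}=-\frac{4z_i(\mu+b+7\theta/r)}{T-4k},
\]
and the contribution is $7\epsilon_iq_i\delta q_i/(3r)+(12\theta-1)\delta z_i$. Adding the contributions we obtain
\begin{equation}
\label{chi}
\chi_1+\chi_2=-4\theta(\mu+b)\Big[\frac{A}{T+2k}-\frac{Bc}{T-4k}\Big],\qquad
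c=\frac{2-44\theta+45\theta^2-12\theta^3}{r^2}.
\end{equation}
Eqs.~\eqref{master} and \eqref{chi} give the whole spectrum. Since \eqref{master} is monic, they also imply
\begin{equation}
\label{Dpl}
\Delta=2s+4\theta(A-Bc).
\end{equation}

\begin{theorem}
\label{th:local}
A regular critical point in the physical region is linearly stable if and only if it has $s=0$ and is one of the following:
\begin{enumerate}
\item a de Sitter point satisfying \eqref{RH};
\item a CV point with $\theta<0$, $\kappa_1\notin[0,2]$, $\kappa_2>2$ and $\alpha_1^2r^2>4\theta^2(6\theta^2-8\theta+19)$;
\item a VC point with $0<\theta<3\gamma/2$, $\kappa_1<2$, $0<\kappa_2<2$ and $\Delta<0$;
\item a CC point with $\theta<0$ and $\kappa_1,\kappa_2\notin[0,2]$.
\end{enumerate}
All four cases occur. The last two have $\Delta<0$, so no regular solution reaches them from the vicinity of $O$.
\end{theorem}

\begin{proof}
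The cases $\theta=0$ and $\theta=3$ were treated above. If $\theta>3$, then $s=0$ and $2\theta-3\gamma$ is a positive eigenvalue. We may thus assume $b>0$, so that the roots $\mu$ of $T=T_*$, with $T_*$ real, have negative real parts exactly when $T_*<0$. A field of type 0 contributes the eigenvalues $2\theta$ and $-4\theta$, which have opposite signs. A VV point has $U_1U_2<0$ and is unphysical.

At a CC point one factor $T-4k$ survives in \eqref{master}. Stability therefore requires $\theta<0$, and hence $s=0$. The other eigenvalues are $-b$, $2\theta-3\gamma$ and $2\theta(1-2/\kappa_i)$, which gives case 4. Eq.~\eqref{spl} with $s=0$ has a negative root exactly when $B<0$. Since $c>0$ for $\theta<0$, Eq.~\eqref{Dpl} then gives $\Delta<0$.

The condition $U_i\ge0$ forces $\theta>0$ at a VC point and $\theta<0$ at a CV point. Consider first a VC point with $s>0$, so that $3/2\le\theta<3$. Here $z_2>0$, $k\le9/4$ and $|r|\ge5/2$, and \eqref{Delta} gives
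\[
\Delta=2+z_2\big[6(8\theta-1)-36k/|r|\big]>0 .
\]
The polynomial \eqref{master} contains the factor
\[
s(T+2k)(T-4k)+2\theta T\big[A(T-4k)-Bc(T+2k)\big].
\]
Its leading coefficient is $\Delta/2>0$ and its value at $T=0$ is $-8k^2s<0$. It has a positive root, so the point is unstable.

At a VC or CV point with $s=0$, the eigenvalues are $-b$, $2\theta-3\gamma$, the zeros of the two linear factors in the table, and the roots of $T=T_*$, where
\[
T_*=\frac{2k(2A+Bc)}{A-Bc}=\frac{8k}{\Delta}\Big[1-\frac{B\theta^2(6\theta^2-8\theta+19)}{r^2}\Big].
\]
The second equality follows from \eqref{spl} and \eqref{Dpl}. At a VC point we have $k>0$ and $B<0$, so $T_*$ has the sign of $\Delta$. This gives case 3. At a CV point we have $k<0$, $A<0$ and $Bc>0$. Hence $\Delta>0$, and the square bracket must be positive. This gives case 2.

It remains to exhibit examples. For case 1, take $(\lambda_1,\alpha_1,\lambda_2,\alpha_2)=(1,\frac32,\frac12,\frac12)$ and $z_1=z_2=-\frac13$. Then $\Delta=12$, $c_1=\frac7{32}$ and $c_0=\frac38$. For case 2, take $\lambda_2=1$, $\alpha_1^2=\frac{56}5$ and $\theta=-1$. For case 3, take $\lambda_1=\frac53$, $\alpha_2=5$ and $\theta=\frac12$, for which $c=-41$ and $\Delta<0$. For case 4, take $\alpha_2^2<\alpha_1^2$. In the last three examples the two remaining exponents are free, and can be chosen to satisfy the conditions on the $\kappa_i$.
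\end{proof}

In particular, the scaling points $P_6$ and $P_9$, for which partial saddle regions were plotted in Ref.~\cite{Marciu2}, are unstable whenever $s>0$.

\section{Global dynamical properties}
\label{sec:3}

In this section we follow the solutions from the matter era to the infinite future. We assume
\begin{equation}
\label{hyp}
\beta f_{10}<0,\quad\beta f_{20}<0,\qquad \tfrac12<\kappa_2<\kappa_1<2,\qquad\lambda_1>\alpha_2,\qquad\alpha_1>\lambda_2 .
\end{equation}
We write $\zeta_i=-z_i>0$, $\zeta=\zeta_1+\zeta_2$, $\delta=\lambda_2$ and $\mathcal R=\lambda_1^2/\lambda_2^2$. The last two inequalities in \eqref{hyp} mean that $\mathcal R>\kappa_2^2$ and $\kappa_1^2\mathcal R>1$.

The de Sitter points \eqref{dS} are parametrized by $\xi=\zeta_1/\zeta_2>0$,
\begin{equation}
\label{dSxi}
\zeta_2=\frac1{(2\kappa_1-1)\xi+2\kappa_2-1},\qquad\zeta_1=\xi\zeta_2,\qquad U_i=2\kappa_i\zeta_i .
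\end{equation}
As $\xi$ grows, $\zeta_1$ increases from zero and $\zeta_2$ decreases to zero, so $J$ increases from $0$ to $\infty$. Each theory therefore has exactly one de Sitter point. Let $d_i=(2\kappa_i-1)(2-\kappa_i)>0$. The polynomial
\begin{equation}
\label{Psi}
\Psi(\xi)=\mathcal R\kappa_1d_1\xi^2-2(1+\kappa_1)(1+\kappa_2)(\mathcal R\kappa_1-\kappa_2)\xi-\kappa_2d_2
\end{equation}
has exactly one positive root $\xi_H$. We denote by $J_H$ the value of \eqref{J} at the point \eqref{dSxi} with $\xi=\xi_H$. For example, the exponents $(\lambda_1,\alpha_1,\lambda_2,\alpha_2)=\delta\,(2,3,1,1)$ satisfy \eqref{hyp} and give $\xi_H=(25+\sqrt{631})/6$.

\begin{theorem}
\label{th:global}
Assume \eqref{hyp} and fix $\kappa_1,\kappa_2,\mathcal R$. There is a number $J_0\in(0,J_H]$ with the following property. For every $J>0$ and $K_0>0$ there is $\delta_0>0$ such that, if $\delta<\delta_0$, the solutions with initial data
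\begin{equation}
\label{data}
s\ge0,\qquad\zeta\le K_0,\qquad|q_i|\le K_0\delta
\end{equation}
behave as follows.
\begin{enumerate}
\item[(a)] Each is regular for all future cosmic time, and its Hubble rate stays between two positive constants.
\item[(b)] Each converges to the de Sitter point or to a periodic orbit, with $s\to0$.
\item[(c)] If $J<J_0$, all of them converge to the de Sitter point.
\item[(d)] If $J>J_H$, all of them, apart from a set of measure zero, converge to a periodic orbit and satisfy
\begin{equation}
\label{cross}
\liminf_{t\to\infty}w_{tot}<-1<\limsup_{t\to\infty}w_{tot}.
\end{equation}
\end{enumerate}
\end{theorem}

The set \eqref{data} contains every state of the theory which is sufficiently close to $O$. Thus $\delta_0$ does not depend on the duration of the matter era, or on how small the cubic terms are initially. Since $s\to0$, Eq.~\eqref{cross} also holds for the dark energy equation of state.

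The field values allowed by \eqref{data} are unbounded, so the usual slow manifold theorems cannot be applied directly. We first construct trapping regions for the slow roll equations, and then show that they also confine the exact solutions.

\subsection{The slow roll system}

Put $X=\lambda_1\phi_1$ and $Y=\lambda_2\phi_2$. By shifting the fields and changing the unit of time, we can arrange that
\[
U_1=\frac{e^{-X}}{H^2},\qquad U_2=\frac{e^{-Y}}{H^2},\qquad\zeta_1=Je^{\kappa_1X}H^4,\qquad\zeta_2=e^{\kappa_2Y}H^4 .
\]
Let $h(X,Y)$ be the unique positive solution of
\begin{equation}
\label{h}
h^2+(Je^{\kappa_1X}+e^{\kappa_2Y})h^6=e^{-X}+e^{-Y}.
\end{equation}
A bar denotes evaluation at $H=h$, so that $\bar U=1+\bar\zeta$. The components of the gradient of $\ln h$ are
\begin{equation}
\label{gradh}
\partial_i\ln h=-\frac{\bar U_i+\kappa_i\bar\zeta_i}{2(1+3\bar\zeta)},
\end{equation}
and they are bounded on the whole plane. The slow roll system, in the time $\tau=\delta^2N$, is
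\begin{equation}
\label{slow}
\begin{aligned}
\frac{dX}{d\tau}&=\mathcal R(\bar U_1-2\kappa_1\bar\zeta_1)=\bar U\,\mathcal R\,(u-2\kappa_1\ell n),\\
\frac{dY}{d\tau}&=2\kappa_2\bar\zeta_2-\bar U_2=\bar U\,\big[2\kappa_2\ell(1-n)-(1-u)\big].
\end{aligned}
\end{equation}
Here $u=\bar U_1/\bar U$, $n=\bar\zeta_1/\bar\zeta$ and $\ell=\bar\zeta/(1+\bar\zeta)$ lie in $(0,1)$. They are determined by
\begin{equation}
\label{shares}
\begin{gathered}
\frac u{1-u}=e^{Y-X},\qquad\frac n{1-n}=Je^{\kappa_1X-\kappa_2Y},\\
\bar\zeta(1+\bar\zeta)^2=(Je^{\kappa_1X}+e^{\kappa_2Y})(e^{-X}+e^{-Y})^2 .
\end{gathered}
\end{equation}

The only equilibrium of \eqref{slow} is the de Sitter point. Using \eqref{gradh}, its Jacobian matrix is
\[
S_{ij}=-2\epsilon_i(\lambda_i/\delta)^2\kappa_i\zeta_i\big[(1+\kappa_i)\delta_{ij}-9\kappa_j\zeta_j/D\big],
\]
with $D=2\sum(1+\kappa_i)\zeta_i$. Since $9\kappa_i-2(1+\kappa_i)^2=d_i$, we find
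\begin{equation}
\label{trdet}
\operatorname{tr}S=\frac{2\zeta_2^2}{D}\Psi(\xi),\qquad
\det S=\frac{4\mathcal R\kappa_1\kappa_2\zeta_1\zeta_2}{D}\big[(1+\kappa_2)d_1\zeta_1+(1+\kappa_1)d_2\zeta_2\big]>0 .
\end{equation}
The equilibrium is therefore a hyperbolic sink for $J<J_H$ and a hyperbolic source for $J>J_H$.

By \eqref{hyp} we can choose numbers $\nu_1,\nu_2,\nu_3$ such that
\[
2-\kappa_1<\nu_1<2-\kappa_2,\quad
\max\Big(\frac{2\kappa_2}{\mathcal R},\frac{\kappa_1}{\kappa_2}\Big)<\nu_2<\frac2{\kappa_2},\quad
0<\nu_3<\min\Big(\frac{\kappa_1}2,\frac1{8\kappa_1\mathcal R}\Big).
\]
We define five functions on the plane,
\begin{gather*}
L_1=\max(\kappa_1X-2Y+\ln J,\,-\nu_1Y),\qquad L_2=-X,\qquad L_3=\kappa_2Y-2X,\\
L_4=Y-\nu_2X,\qquad L_5=Y-\nu_3X .
\end{gather*}

\begin{lemma}
\label{lem:trap}
Let $1\le j\le5$, and suppose that bounds $L_i\le M_i$ are given for all $i<j$. If $M_j$ is large enough, then at the points which satisfy these bounds and have $L_j\ge M_j$, the derivative of $L_j$ along \eqref{slow} is at most a negative constant. For $j=1$ this holds for each branch attaining the maximum, and $M_1$ can be chosen independently of $J\in(0,1]$.
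\end{lemma}

\begin{proof}
Since $\bar U\ge1$, we may drop the common factor $\bar U$ in \eqref{slow}. All the limits below are uniform as $L_j\to\infty$ and are read from \eqref{shares}.

For $j=1$, suppose first that the first branch attains the maximum. Then $Y\ge-L_1/\nu_1$, and
\[
\kappa_1(X-Y)\ge\big[1-(2-\kappa_1)/\nu_1\big]L_1-\ln J\to\infty ,
\]
so $u\to0$. Also $\bar\zeta(1+\bar\zeta)^2\ge e^{L_1}$, so $\ell\to1$. The derivative of this branch is
\[
-2\big[(\kappa_1^2\mathcal R-1)n+(2\kappa_2-1)(1-n)\big]+o(1),
\]
which is negative and bounded away from zero. If the second branch attains the maximum, then $Y=-L_1/\nu_1$, and
\[
\kappa_1X-\kappa_2Y+\ln J\le\big[1-(2-\kappa_2)/\nu_1\big]L_1\to-\infty ,
\]
so $n\to0$. Also $\bar\zeta(1+\bar\zeta)^2\ge e^{(\kappa_2-2)Y}$, so $\ell\to1$. The derivative of $Y$ is then at least $2\kappa_2-1+o(1)$. Both estimates are uniform for $J\le1$.

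For $j=2$, the coordinate $Y$ is bounded below and $X\to-\infty$. Hence $u\to1$ and $n\to0$, and the derivative of $L_2$ tends to $-\mathcal R$.

For $j=3$ and $j=4$, the coordinate $X$ is bounded below. Since $2/\kappa_2>\nu_2>\kappa_1/\kappa_2>1$, both $Y-X$ and $\kappa_2Y-\kappa_1X$ tend to infinity. Again $u\to1$ and $n\to0$. The derivatives are at most $2\kappa_2^2-2\mathcal R+o(1)$ and $2\kappa_2-\nu_2\mathcal R+o(1)$, respectively.

For $j=5$ we have $Y\to\infty$ and $X\ge(Y-M_4)/\nu_2$. It follows that
\[
\ell(1-n)\le\bar\zeta_2\bar U^2=e^{\kappa_2Y}(e^{-X}+e^{-Y})^2\to0,\qquad
\ell nu^2\le\bar\zeta_1\bar U_1^2=Je^{(\kappa_1-2)X}\to0 .
\]
The derivative of $L_5$ is $-(1-u)-\nu_3\mathcal Ru+2\nu_3\kappa_1\mathcal R\ell n+o(1)$. It is at most $-\nu_3\mathcal R/2+o(1)$ if $u\ge1/2$, and at most $-1/4+o(1)$ if $u\le1/2$.
\end{proof}

By \eqref{shares}, a bound on $\bar\zeta$ is equivalent to upper bounds on the four functions $-X$, $-Y$, $\kappa_1X-2Y$ and $\kappa_2Y-2X$. It is therefore equivalent to upper bounds on $L_1,L_2,L_3$. We choose $M_1,\dots,M_5$ successively according to Lemma~\ref{lem:trap}, and set
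\[
\Sigma=\{L_j\le M_j,\ j\le3\},\qquad\Pi=\{L_j\le M_j,\ j\le5\}.
\]
We take the constants large enough for $\Sigma$ to contain all points within unit distance of $\{\bar\zeta\le3K_0\}$. The function $\bar\zeta$ is bounded on the unit neighborhood $\Sigma^+$ of $\Sigma$, say by $\zeta_*$. The polygon $\Pi$ is compact, because $2\nu_3<\kappa_1$.

The $L_j$ are piecewise affine, so the inequalities of Lemma~\ref{lem:trap} survive a small uniform error in the velocity. Applying them in the order $j=1,\dots,5$, we obtain a number $\varrho>0$ with the following \emph{trapping property}. A curve which starts in $\Sigma$, and whose velocity differs from \eqref{slow} by at most $\varrho$, stays in $\Sigma$ and eventually stays in $\Pi$.

\begin{lemma}
\label{lem:nocycle}
There is $J_0\in(0,J_H]$ such that \eqref{slow} has no periodic orbit for $J<J_0$.
\end{lemma}

\begin{proof}
Suppose that periodic orbits $\Gamma$ exist for a sequence $J\to0$. The case $j=1$ of Lemma~\ref{lem:trap} gives $Y\ge Y_-$ on $\Gamma$, with $Y_-$ independent of $J$. At an extremum of $X$ on $\Gamma$ we have $u=2\kappa_1\ell n$, and hence
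\[
(1+e^{X-Y_-})^{-1}\le2\kappa_1Je^{\kappa_1X-\kappa_2Y_-}.
\]
It follows that $\min_\Gamma X\to\infty$.

At the equilibrium $e^{(\kappa_2-2)Y}=4\kappa_2^2\zeta_2^3$, so by \eqref{dSxi} its coordinate $Y$ has a finite limit as $J\to0$. Fix $Y_+$ above this limit, with $16\kappa_2e^{(\kappa_2-2)Y_+}<1$. On the half line $Y=Y_+$, $X\ge Y_+$, we have $\bar U_2\ge1/2$, and therefore
\[
2\kappa_2\bar\zeta_2/\bar U_2=2\kappa_2e^{(\kappa_2-2)Y_+}/\bar U_2^3<1 .
\]
Thus $\Gamma$ could meet the line $Y=Y_+$ only by crossing it downwards, which is impossible for a closed orbit. Since $\Gamma$ encloses the equilibrium, it lies below this line.

In the strip $Y_-\le Y\le Y_+$ the function $\ell$ is bounded away from zero. At the maximum of $X$ on $\Gamma$ we then have $n=u/(2\kappa_1\ell)\to0$. Consequently, $e^{-X}$ and $Je^{\kappa_1X}$ both tend to zero uniformly on the rectangle $[\min_\Gamma X,\max_\Gamma X]\times[Y_-,Y_+]$. The vector field \eqref{slow} is a smooth function of these two quantities and of $Y$. Its divergence on the rectangle therefore tends uniformly to $(2\kappa_2-1)\,d\bar\zeta_2/dY$, where $\bar\zeta_2(1+\bar\zeta_2)^2=e^{(\kappa_2-2)Y}$. This limit is strictly negative on $[Y_-,Y_+]$. However, by Green's theorem the integral of the divergence over the interior of $\Gamma$ vanishes, a contradiction.
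\end{proof}

\subsection{The evolution from the matter era}

We now prove part (a) of Theorem~\ref{th:global}. We write the exact equations in the variables $X$, $Y$, $\pi_i=q_i/\delta$ and $\omega=h^2/H^2$. Then $U_i=\omega\bar U_i$ and $\zeta_i=\bar\zeta_i/\omega^2$, which gives
\begin{equation}
\label{fact}
1+\zeta-U=(1-\omega)\big[1+\zeta(1+\omega+\omega^2)\big].
\end{equation}
Wherever $U$, $\zeta$ and the $\pi_i$ are bounded, Eqs.~\eqref{con}--\eqref{Delta} give $\Delta=2+6\zeta+O(\delta^2)$ and
\begin{equation}
\label{theta}
2\theta=\frac{3\gamma(1+\zeta-U)}{1+3\zeta}+O(\delta^2)=(1-\omega)G+O(\delta^2),
\end{equation}
where $G=3\gamma[1+\zeta(1+\omega+\omega^2)]/(1+3\zeta)\ge1$. Using \eqref{gradh}, we obtain
\begin{align}
X'&=\delta^2\sqrt{\mathcal R}\,\pi_1,\qquad Y'=\delta^2\pi_2,\label{XY}\\
(\ln\omega)'&=(1-\omega)G+O(\delta^2),\qquad(\ln\zeta_i)'=-2(1-\omega)G+O(\delta^2),\label{om}\\
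\pi_i'&=-(3-\theta)\pi_i+3\epsilon_i(\lambda_i/\delta)\big[U_i-(2-3\theta)\kappa_i\zeta_i\big].\label{pi}
\end{align}

For the data \eqref{data}, the condition $s\ge0$ and Eq.~\eqref{fact} imply $\omega\le1+O(\delta^2)$. For small $\delta$ we thus have initially $\omega\le3/2$ and $\bar\zeta\le3K_0$. Consider the maximal interval on which
\begin{equation}
\label{boot}
(X,Y)\in\Sigma^+,\qquad\omega<2,\qquad\zeta<K_0+4\zeta_*,\qquad|\pi_i|<K_1,
\end{equation}
where $K_1$ is chosen next. We show that none of these bounds can be saturated. Below, $K$ denotes constants independent of $\delta$ and of the solution.

By \eqref{theta}, for small $\delta$ we have $3-\theta\ge b_0$, with $b_0=3(2-\gamma)/4>0$. The last term of \eqref{pi} is bounded by a constant $K_2$, which does not depend on $K_1$ once $\delta$ is small. Taking $K_1>\max(K_0,K_2/b_0)$, the bound on $\pi_i$ is never saturated. By \eqref{om} the inequality $\omega\le3/2$ is preserved, and so is $\omega\ge1/2$ once it holds.

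Let $N_1$ be the first time at which $\omega\ge1/2$. Before that time, \eqref{om} gives $(\ln\omega)'\ge1/4$ and $(\ln\zeta)'\le-1/2$. Hence $\zeta\le K_0$ during this stage, and
\[
\int^{N_1}U\,dN\le(1+\zeta_*)\int^{N_1}\omega\,dN\le2(1+\zeta_*),\qquad\int^{N_1}\zeta\,dN\le2K_0 .
\]
Eq.~\eqref{pi} gives $|\pi_i|'\le-b_0|\pi_i|+K(U+\zeta)$, and so $\int^{N_1}|\pi_i|\,dN\le K$. The point $(X,Y)$ therefore moves by at most $K\delta^2$ during this stage, whatever its duration.

For $N\ge N_1$ we have $\zeta\le4\zeta_*$ and $|1-\omega|'\le-\frac12|1-\omega|+K\delta^2$. Let $\bar\pi_i=\epsilon_i(\lambda_i/\delta)(\bar U_i-2\kappa_i\bar\zeta_i)$. By \eqref{gradh} these functions have bounded gradients on $\Sigma^+$. Eqs.~\eqref{theta}, \eqref{XY} and \eqref{pi} then give
\[
(\pi_i-\bar\pi_i)'=-3(\pi_i-\bar\pi_i)+O(|1-\omega|+\delta^2).
\]
Integrating, we obtain
\begin{equation}
\label{relax}
|1-\omega|+\sum_i|\pi_i-\bar\pi_i|\le K\big(e^{-(N-N_1)/2}+\delta^2\big).
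\end{equation}
After a bounded number of further e-folds, the velocity of $(X,Y)$ in the time $\tau$ stays within $\varrho$ of \eqref{slow}. Up to that moment the total displacement is $O(\delta^2)$, so the point is still in $\Sigma$. By the trapping property it remains there.

Thus \eqref{boot} holds for all $N$, with $\Delta\ge1$, and $(X,Y)$ eventually stays in $\Pi$. On this compact set $h$ lies between two positive constants, and hence so does $H=h/\sqrt\omega$. In particular $t=\int dN/H$ diverges. This proves (a). Since $\rho_m\propto a^{-3\gamma}$, we also get $s\to0$.

\subsection{The final state}

The system for $(X,Y,\pi_i,\omega)$ depends smoothly on $\delta^2$. For $\delta=0$ the graph $\omega=1$, $\pi_i=\bar\pi_i(X,Y)$ consists of equilibria, with normal eigenvalues $-3\gamma,-3,-3$. We restrict it to a closed disc containing $\Pi$ in its interior.

For such a compact, normally attracting graph, Fenichel's theorems \cite{Fenichel,Jones} state the following. If $\delta$ is small, there is a smooth locally invariant graph $\mathcal M_\delta$ at $C^1$ distance $O(\delta^2)$ from it. Moreover, every solution which stays in a fixed small neighborhood of the graph, away from its edge, approaches a solution on $\mathcal M_\delta$ exponentially. By \eqref{relax} and the trapping property, this applies to all the solutions with data \eqref{data}. By \eqref{XY}, the flow on $\mathcal M_\delta$ in the time $\tau$ is a planar flow which differs from \eqref{slow} by $O(\delta^2)$ in the $C^1$ norm.

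The only equilibrium of this planar flow is the de Sitter point, and by \eqref{trdet} its Jacobian has a positive determinant for small $\delta$. Such a point has no homoclinic orbit. This is clear for a sink or a source. If the eigenvalues are imaginary, an orbit tending to the point spirals around it. Its turns, closed by transversal segments, bound arbitrarily small forward invariant neighborhoods, so no orbit can emanate from the point. The Poincar\'e--Bendixson theorem now shows that the limit set of each solution is the de Sitter point or a periodic orbit. This proves (b).

Let $J<J_0$. By Lemmas~\ref{lem:trap} and \ref{lem:nocycle} and the Poincar\'e--Bendixson theorem, the hyperbolic sink of \eqref{slow} attracts every orbit. A compact neighborhood of $\Pi$ is thus carried, in a uniformly bounded time, into a small region around the sink on which there is a strict quadratic Lyapunov function. Both facts persist under a small $C^1$ perturbation. This proves (c).

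Let $J>J_H$. In the five dimensional phase space the de Sitter point then has three stable and two unstable eigenvalues. Its stable manifold has measure zero, and by (b) every other solution approaches a periodic orbit. On that orbit $H$ cannot be constant. If it were, we could multiply \eqref{KG} by $\dot\phi_i$ and integrate over a period, obtaining $\oint\dot\phi_i^2\,dt=0$ for both fields. Hence $\theta=-(\ln H)'$ takes both signs on the orbit, which gives \eqref{cross}. This proves (d) and completes the proof of Theorem~\ref{th:global}. \qed

\medskip
We add that a sufficiently long matter era is always followed by a phantom epoch, also in case (c). Indeed, $\zeta U^2=\bar\zeta(1+\bar\zeta)^2$, so \eqref{shares} shows that $X,Y\to\infty$ and $h\to0$ as the initial data approach $O$. At the time $N_1$ we have $H\le\sqrt2\,h$, and $(X,Y)$ has moved only by $O(\delta^2)$. At late times $H\ge\sqrt{2/3}\,\min_\Pi h$. For data close enough to $O$ the Hubble rate must therefore increase in between, which means that $w_{tot}<-1$.

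\section{Summary and Conclusions}
\label{sec:4}

We have studied the late time behavior of the quintom model with cubic curvature couplings. The characteristic polynomials of the critical points can be obtained in closed form, and they lead to exactly four linearly stable families. Two of these families are separated from the matter era by the singular surface $\Delta=0$. The other two describe a de Sitter expansion and a big rip.

Under the conditions \eqref{hyp}, and for small exponents, we have followed the nonlinear evolution from the matter era to the infinite future. The cubic terms prevent the big rip of the minimally coupled model, however small they are initially. For $J<J_0$, a long matter era is followed by a phantom epoch and then by a de Sitter attractor. This establishes the type of cosmic history anticipated in Ref.~\cite{Marciu2}. For $J>J_H$, the equation of state of almost every solution oscillates around $-1$ forever without damping, although the action contains only monotone exponential functions.

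The global theorem has some limitations. The conditions \eqref{hyp} are shown to be sufficient, not necessary. The constants $\delta_0$ and $J_0$ are not computed, and the periodic orbit is not shown to be unique. For $J_0\le J\le J_H$ we do not decide between the two alternatives in (b). Finally, all our results concern the homogeneous and isotropic equations, as in Ref.~\cite{Marciu2}. The model contains a phantom field, and cubic gravity with a constant coupling is known to suffer from anisotropic instabilities and strong coupling \cite{Pook,BJ,Pastor}. Stability against general perturbations is not claimed here.

\end{document}
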